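# A one-page proof of norm convergence for polynomial multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Frantzikinakis and Host proved that ergodic averages of commuting transformations along polynomials of distinct degrees converge in $L^2$. Walsh later removed the hypothesis on the degrees. We give a complete one-page proof for arbitrary polynomials, using only the Riesz representation theorem and an ultrafilter limit. Two supplements, not needed for that proof, treat nilpotent groups and recover the characteristic factor and recurrence theorems of Chu, Frantzikinakis and Host without nilmanifolds.

## 1. Introduction

Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations of a probability space $(X,\mu)$. Write $Tf=f\circ T$, and $T^v=T_1^{v_1}\cdots T_\ell^{v_\ell}$ for $v\in\mathbb Z^\ell$. We take the functions $f_i$ to be real; the complex case follows by multilinearity. The main theorem of [CFH] is the following.

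**Theorem 1** ([CFH, Theorem 1.1]). *If $p_1,\dots,p_\ell\in\mathbb Z[t]$ have distinct degrees and $f_1,\dots,f_\ell\in L^\infty(\mu)$, then*
$$\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}T_1^{p_1(n)}f_1\cdots T_\ell^{p_\ell(n)}f_\ell$$
*exists in $L^2(\mu)$.*

We prove it in a more general form, due to Walsh [W]. A *Følner sequence* in $\mathbb Z^r$ is a sequence of nonempty finite sets $\Phi_N$ with $|(\Phi_N+h)\,\triangle\,\Phi_N|/|\Phi_N|\to0$ for every $h$. Intervals whose lengths tend to infinity form one, so the next theorem contains Theorem 1.

**Theorem 2.** *Let $p_1,\dots,p_k\colon\mathbb Z^r\to\mathbb Z^\ell$ be polynomial maps and $f_1,\dots,f_k\in L^\infty(\mu)$. For every Følner sequence $(\Phi_N)$ in $\mathbb Z^r$, the averages*
$$A_N=\frac1{|\Phi_N|}\sum_{n\in\Phi_N}\prod_{i=1}^kT^{p_i(n)}f_i$$
*converge in $L^2(\mu)$, and the limit does not depend on $(\Phi_N)$.*

### Previous proofs

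The proof in [CFH] uses the Host–Kra structure theorem [HK], a non-ergodic approximation by nilsequences, and results on polynomial orbits in nilmanifolds. For linear polynomials, convergence was proved by Tao [T1], and again by Towsner, Austin and Host (see [W] for references).

The simplest proofs of Theorem 1 known to me are Walsh's and its reformulations.

- Walsh [W], who allows nilpotent groups, proves a uniform metastability statement. He uses a Hahn–Banach decomposition, an inverse theorem for "reducible" functions, and a theorem that polynomial systems have finite complexity.
- Tao [T2] recasts this argument in nonstandard analysis, and Zorin-Kranich [Z] extends it to averages over amenable groups.
- Austin [A] quotes Walsh's complexity theorem. He replaces the rest by a coupling construction, an extension theorem for group actions, and a characteristic subspace.

Each of these proofs splits one function into a structured part and a negligible part. Recent work such as [AH] follows the same scheme. An extension of Walsh's theorem to generalized polynomials is announced in [G], whose proof I have not seen.

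### What is new

The theorems in this paper are known. The contribution is the proof in Section 2, which rests on two observations.

1. Van der Corput differencing can prove that a weak limit *exists*, and not only that it vanishes (Lemma 3). Bergelson's ordinary PET induction [B, BL] then shows that every scalar correlation sequence has an average.
2. Norm convergence in $r$ variables follows from this scalar statement in $2r$ variables.

No function is decomposed or approximated. There is no inverse theorem, metastability, coupling or seminorm estimate, and even the mean ergodic theorem is not used. Unlike Walsh's argument, this one gives no explicit metastability bounds.

Several ingredients have precedents. Almost convergence is due to Lorentz [L]. The comparison of two weak limits in Lemma 3 resembles Opial's argument [O], familiar in nonlinear ergodic theory. Walsh also uses the shift invariance of a long average to lower complexity, and Austin [A] also keeps all the shifts together as one object.

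## 2. The proof

A *mean* on a set is a positive linear functional $\mathsf M$ on its bounded real functions with $\mathsf M1=1$. A subscript shows the variable being averaged. A mean on $\mathbb Z^r$ is *invariant* if $\mathsf M_n\,c(n+h)=\mathsf M_n\,c(n)$ for all $c$ and $h$. A bounded function $c\colon\mathbb Z^r\to\mathbb R$ is *almost convergent* if all invariant means give it the same value.

The averages of such a $c$ along any Følner sequence converge to that value. Indeed, suppose they tend to $L$ along a subsequence. Taking limits of averages along a free ultrafilter on that subsequence defines an invariant mean, and this mean gives $c$ the value $L$.

**Lemma 3.** *Let $a\colon\mathbb Z^r\to\mathcal H$ be a bounded map into a real Hilbert space. Suppose that for every invariant mean $\mathsf M$ the function*
$$n\mapsto\mathsf M_h\langle a(n),a(n+h)\rangle$$
*is almost convergent. Then $n\mapsto\langle f,a(n)\rangle$ is almost convergent for every $f\in\mathcal H$.*

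*Proof.* Let $\mathsf M,\mathsf M'$ be invariant means. By the Riesz theorem there are $u,u'\in\mathcal H$ with
$$\langle f,u\rangle=\mathsf M_n\langle f,a(n)\rangle,\qquad\langle f,u'\rangle=\mathsf M'_n\langle f,a(n)\rangle\qquad(f\in\mathcal H).$$
By invariance, $\langle a(n),u\rangle=\mathsf M_h\langle a(n),a(n+h)\rangle$. By hypothesis $\mathsf M$ and $\mathsf M'$ agree on this function of $n$, so $\langle u,u\rangle=\langle u',u\rangle$. Symmetrically, $\langle u',u'\rangle=\langle u,u'\rangle$. Hence $\|u-u'\|^2=0$. ∎

**Proposition 4.** *Let $\Lambda$ be a mean on $\mathbb Z^s$, where $s\ge0$. Let $p_1,\dots,p_k\colon\mathbb Z^r\times\mathbb Z^s\to\mathbb Z^\ell$ be polynomial maps and $f_1,\dots,f_k\in L^\infty(\mu)$. Then*
$$c(n)=\Lambda_\omega\int\prod_{i=1}^kT^{p_i(n,\omega)}f_i\,d\mu\tag{1}$$
*is almost convergent on $\mathbb Z^r$.*

*Proof.* Regard each $p_i$ as a polynomial in $n$ whose coefficients are polynomials in $\omega$. Its *degree* is its total degree in $n$, and its *leading part* is its homogeneous part of that degree. Fix a bound $d$ for the degrees. The *weight* of the family is $(w_d,\dots,w_1)$, where $w_j$ is the number of distinct leading parts of degree $j$. Weights are well ordered lexicographically. We induct on the weight, for all $k$, $s$, $\Lambda$ and $f_i$ at once.

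If the weight is zero, then $c$ is constant. Otherwise, renumber so that $p_1,\dots,p_m$ are the polynomials that depend on $n$, and $p_1$ has the least degree $\delta$ among them.

Give the bounded maps $\mathbb Z^s\to L^2(\mu)$ the semi-inner product $\langle F,G\rangle=\Lambda_\omega\int F(\omega)G(\omega)\,d\mu$. Dividing by null vectors and completing gives a Hilbert space $\mathcal H$. In it, $c(n)=\langle f,a(n)\rangle$, where
$$f(\omega)=\prod_{i>m}T^{p_i(0,\omega)}f_i,\qquad a(n)(\omega)=\prod_{i\le m}T^{p_i(n,\omega)}f_i .$$
Let $\mathsf M$ be an invariant mean on $\mathbb Z^r$. Since $T^{-p_1(n,\omega)}$ preserves $\mu$,
$$\mathsf M_h\langle a(n),a(n+h)\rangle=\mathsf M_h\Lambda_\omega\int\prod_{i\le m}\Big(T^{p_i(n,\omega)-p_1(n,\omega)}f_i\cdot T^{p_i(n+h,\omega)-p_1(n,\omega)}f_i\Big)\,d\mu.\tag{2}$$
This again has the form (1), with parameter $(h,\omega)$ and mean $\mathsf M_h\Lambda_\omega$.

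The weight of (2) is smaller. Indeed, $p_i(n+h,\omega)$ has the same leading part as $p_i(n,\omega)$. Subtracting $p_1$ leaves the leading parts of degree greater than $\delta$ unchanged. It translates the $w_\delta$ leading parts of degree $\delta$, and turns exactly one of them into zero. So $w_d,\dots,w_{\delta+1}$ are unchanged and $w_\delta$ drops by one.

By induction (2) is almost convergent, and by Lemma 3 so is $c$. ∎

*Proof of Theorems 2 and 1.* By Proposition 4 with $s=0$, the function
$$c(n,n')=\int\prod_{i=1}^kT^{p_i(n)}f_i\cdot\prod_{i=1}^kT^{p_i(n')}f_i\,d\mu$$
is almost convergent on $\mathbb Z^{2r}$, say with value $L$. Its average over $\Phi_N\times\Phi_{N'}$ is $\langle A_N,A_{N'}\rangle$. These product sets form a Følner sequence however $N$ and $N'$ tend to infinity. Therefore
$$\|A_N-A_{N'}\|^2=\langle A_N,A_N\rangle-2\langle A_N,A_{N'}\rangle+\langle A_{N'},A_{N'}\rangle\longrightarrow L-2L+L=0 .$$
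So $(A_N)$ converges. Interleaving two Følner sequences shows that their limits agree. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. First supplement: nilpotent groups

The same argument gives Walsh's nilpotent theorem. Only the definition of the weight changes.

**Theorem 5** ([W]). *Theorem 2 remains true if $T_1,\dots,T_\ell$ only generate a nilpotent group.*

*Proof.* We use two classical facts. A finitely generated nilpotent group is a quotient of a finitely generated torsion-free nilpotent group. A group of the latter kind embeds in the upper unitriangular $t\times t$ integer matrices for some $t$ [KM, §17].

So we may assume that the $T_i$ lie in such a matrix group $G$, which acts on $L^\infty(\mu)$ by integral-preserving algebra automorphisms, not necessarily faithfully. By the binomial theorem, the entries of $g_i(n)=T^{p_i(n)}$ are polynomials in $n$. Let $d$ bound their degrees.

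For $j\ge0$, let $P_j$ be the set of $G$-valued maps $g(n,\omega)$ whose $(a,b)$ entry, for each $a<b$, is a polynomial of degree at most $d(b-a)-j$ in $n$. A negative bound means that the entry is zero. Matrix multiplication and the finite series $g^{-1}=\sum_{i\ge0}(1-g)^i$ show that $P_j$ is a group. The $g_i$ lie in $P_0$, and $P_j=\{1\}$ for $j>dt$. If $g\in P_j$ then, with $h$ as a further parameter,
$$g(n,\omega)^{-1}g(n+h,\omega)=1+g(n,\omega)^{-1}\big(g(n+h,\omega)-g(n,\omega)\big)\in P_{j+1}.\tag{3}$$

Say that $g\in P_j\setminus P_{j+1}$ has *level* $j$ and *leading part* $gP_{j+1}$. The weight of a family is $(w_0,\dots,w_{dt})$, where $w_j$ counts the distinct leading parts of level $j$.

Now repeat the proof of Proposition 4 for $\Lambda_\omega\int\prod_i g_i(n,\omega)f_i\,d\mu$ with $g_i\in P_0$. Put the factors with $g_i\equiv1$ into $f$, and let $g_1$ have the largest level $\delta$ among the rest. By (3), shifting $n$ preserves leading parts.

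For $j\le\delta$, left multiplication by $g_1^{-1}$ permutes the cosets in $P_j/P_{j+1}$. For $j<\delta$ it fixes the trivial coset, so $w_j$ is unchanged. For $j=\delta$ it sends exactly one leading part to the trivial coset, so $w_\delta$ drops by one. The induction closes, and doubling the variables gives norm convergence as before. ∎

## 4. Second supplement: the limit, and recurrence

We return to commuting transformations and assume, as [CFH] does, that $(X,\mu)$ is a standard probability space. Let $K(S)$ be the $L^2$-closure of the set of functions fixed by some power $S^q$, $q\ge1$. Write $\mathbb E_n$ for the limit of averages along Følner sequences.

**Theorem 6.** *Let $p_i\in\mathbb Z[t]$ satisfy $1\le\deg p_1<\dots<\deg p_\ell$, and let $f_i\in L^\infty(\mu)$. If $f_i\perp K(T_i)$ for some $i$, then*
$$A(f_1,\dots,f_\ell):=\mathbb E_n\prod_{i=1}^\ell T_i^{p_i(n)}f_i=0 .$$

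Functions in $K(T_i)$ are measurable for the Host–Kra factor $\mathcal Z_{1,T_i}$. So this gives [CFH, Theorem 1.2], where the polynomials are implicitly nonconstant, with $k=1$.

Theorem 6 is due to Frantzikinakis and Kuca [FK, Theorem 2.10], who allow linearly independent polynomials. We follow the degree lowering strategy of [P, F, FK], but carry out the lowering step by one Cauchy–Schwarz inequality on a relative product.

### 4.1. Notation

For the products in Theorem 2, joint and iterated limits agree: $\mathbb E_{(h,n)}=\mathbb E_h\mathbb E_n$. To see this, use product Følner sets whose $n$-side grows fast enough. We write $\overline{\mathbb E}_h=\limsup_H\frac1H\sum_{h=1}^H$ and $e(\alpha)=e^{2\pi i\alpha}$.

Fix $j$ and put $S=T_j$. Let $\pi_qg=\mathbb E_nS^{qn}g$ be the conditional expectation onto the $S^q$-invariant functions, and let $\pi=\pi_1$. The operators $\pi_{q!}$ converge strongly to the projection $\pi_\infty$ onto $K(S)$.

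For bounded $g$ and $h\in\mathbb Z^s$, define the dual functions and seminorms of [HK] by
$$g_h^*=\prod_{\epsilon\in\{0,1\}^s\setminus\{0\}}S^{\epsilon\cdot h}g,\qquad\mathcal D_sg=\mathbb E_h\,g_h^*,\qquad[g]_s^{2^s}=\langle g,\mathcal D_sg\rangle .$$
Then $[g]_1=\|\pi g\|$. Since $g^*_{(h,t)}=g_h^*\cdot S^t(gg_h^*)$, averaging in the two possible orders gives
$$\langle F,\mathcal D_{s+1}g\rangle=\mathbb E_h\langle\pi(Fg_h^*),\pi(gg_h^*)\rangle,\qquad[g]_{s+1}^{2^{s+1}}=\mathbb E_t\,[g\,S^tg]_s^{2^s}.\tag{4}$$
The first identity shows that $\langle g,\mathcal D_{s+1}g\rangle\ge0$. The second, with positivity and Hölder's inequality, gives
$$\overline{\mathbb E}_t\,[g\,S^{bt}g]_s\le|b|\,[g]_{s+1}^2\qquad(b\in\mathbb Z\setminus\{0\}).\tag{5}$$

For a bounded sequence $a(n)$ in $L^\infty(\mu)$, put
$$\rho_t(a)=\limsup_{N\to\infty}\Big\|\sup_{P}\Big|\frac1N\sum_{n=1}^Ne(P(n))\,a(n)\Big|\,\Big\|_{L^2},$$
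where $P$ ranges over real polynomials of degree at most $t$.

### 4.2. Two lemmas

The first lemma is a PET estimate. Its "good" products are a version of the nice families of [CFH].

**Lemma 7.** *If $[f_j]_s=0$ for all $s$, then $a(n)=\prod_{i\le j}T_i^{p_i(n)}f_i$ satisfies $\rho_t(a)=0$ for all $t$.*

*Proof.* Take all functions bounded by $1$. For any product $a$ as in Theorem 2 with $r=1$, put $\Delta_ha(n)=a(n)a(n+h)$. Then
$$\rho_0(a)^2=\mathbb E_h\mathbb E_n\int\Delta_ha(n)\,d\mu,\qquad\rho_t(a)^2\le2\,\overline{\mathbb E}_h\,\rho_{t-1}(\Delta_ha)\quad(t\ge1).\tag{6}$$
The identity is the substitution $n'=n+h$ in $\mathbb E_{(n,n')}\langle a(n),a(n')\rangle$. For the inequality, apply van der Corput's inequality
$$\Big|\frac1N\sum_{n\le N}u_n\Big|^2\le\frac1H+\frac2H\sum_{h\le H}\Big|\frac1N\sum_{n\le N}u_{n+h}\overline{u_n}\Big|+O(H/N)$$
to $u_n=e(P(n))\,a(n)(x)$, take the supremum over $P$, and integrate.

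*Linear products.* Let $a(n)=\prod_{i=1}^mS^{b_in}g_i$ with distinct nonzero integers $b_i$. We claim that $\rho_t(a)\le C[g_1]_{m+t+1}$, where $C$ depends only on $t$ and the $b_i$.

Note that $\Delta_ha$ has the same form, with functions $g_i\,S^{b_ih}g_i$. For $m=1$ and $t=0$, the claim follows from (6) and (5). For $m>1$ and $t=0$, apply $S^{-b_mn}$ inside the integral in (6) and remove the $m$-th factor by Cauchy–Schwarz. Then use the claim for $m-1$, and (5). For $t\ge1$, use (6), the claim for $t-1$, and (5).

*General products.* Call $a(n)=\prod_{i=1}^mT^{q_i(n)}g_i$ *good* if:

- $[g_1]_s=0$ for all $s$;
- all $q_i$ are nonconstant, and $q_1$ has maximal degree among them;
- each of $q_1,\ q_1-q_2,\dots,q_1-q_m$ is nonconstant, with leading coefficient on the $j$-th coordinate axis.

The product in the lemma is good, with $f_j$ listed first. We show that $\rho_t$ vanishes on all good products. If $\deg q_1=1$, this follows from the linear case, after absorbing constant terms into the $g_i$ and merging factors with equal slopes.

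Suppose $\deg q_1\ge2$. Then $\Delta_ha$, with first exponent $q_1(n)$, is good for all but finitely many $h$. Indeed,
$$q_1(n)-q_i(n+h)=\big(q_1(n)-q_1(n+h)\big)+(q_1-q_i)(n+h).$$
For $h\neq0$ the first summand is nonconstant, with leading coefficient on the axis and proportional to $h$. The second is zero, or has leading coefficient on the axis and independent of $h$. So the leading terms cancel for at most one $h$.

When $\Delta_ha$ is good, choose one of its exponents $q$ with $\deg(q_1-q)$ maximal and, subject to this, with $\deg q$ minimal. Then $q$ has least degree among all the exponents, because any exponent of degree below $\deg q_1$ maximizes $\deg(q_1-q)$.

Apply $T^{-q(n)}$ to $\Delta_ha$ and delete the factors independent of $n$. The resulting product $a_h$ is good, by the maximality of $\deg(q_1-q)$. It has smaller weight than $a$, as in Proposition 4. Moreover $|\mathbb E_n\int\Delta_ha(n)\,d\mu|\le\rho_0(a_h)$.

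Induction on the weight, using the identity in (6), gives $\rho_0(a)=0$. Induction on $t$, using the inequality in (6), finishes the proof. ∎

Call a bounded function $f$ *$S$-Fourier* if for almost every $x$ there is a finite complex measure $\nu_x$ on $\mathbb R/\mathbb Z$ with
$$f(S^mx)=\int e(m\alpha)\,d\nu_x(\alpha)\qquad(m\in\mathbb Z).$$
No measurability in $x$ is required. Bounded functions fixed by a power of $S$ are $S$-Fourier. If $f$ is $S$-Fourier, so is each $T^vf$. Also $f\otimes f$ is $(S\times S)$-Fourier on any self-joining, by convolution of measures.

**Lemma 8.** *For bounded $g$, the function $\mathcal D_2g$ is $S$-Fourier. If $g\perp K(S)$, then $\mathcal D_2g\perp K(S)$.*

*Proof.* We have $\mathcal D_2g=\mathbb E_h\,c_h\,S^hg$, where $c_h=\pi(g\,S^hg)$ is $S$-invariant. This gives the second claim.

Along a subsequence of $N$, the averages over $1\le h\le N$ converge almost everywhere. So for almost every $x$ and all $m$,
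$$\mathcal D_2g(S^mx)=\lim_N\int_0^1e(m\alpha)\,\frac1N\Big(\sum_{u=1}^Ng(S^ux)e(-u\alpha)\Big)\Big(\sum_{h=1}^Nc_h(x)e(h\alpha)\Big)\,d\alpha .$$
By Cauchy–Schwarz and Parseval, the densities multiplying $e(m\alpha)$ are bounded in $L^1$. Take $\nu_x$ to be a weak-$*$ limit point of them. ∎

### 4.3. Proof of Theorem 6

Let $(H_j)$ be the statement that the theorem holds, in every system, whenever $f_i$ is $T_i$-Fourier for all $i>j$. We need $(H_\ell)$.

**Proof of $(H_0)$.** For almost every $x$,
$$\prod_if_i(T_i^{p_i(n)}x)=\int e\Big(\sum_i\alpha_ip_i(n)\Big)\,d\nu_{1,x}(\alpha_1)\cdots d\nu_{\ell,x}(\alpha_\ell).$$
Suppose $f_i\perp K(T_i)$. For rational $\alpha$, the mean ergodic theorem gives
$$\nu_{i,x}(\{\alpha\})=\lim_N\frac1N\sum_{m\le N}e(-m\alpha)f_i(T_i^mx)=0$$
almost everywhere. So only irrational $\alpha_i$ contribute to the integral. For these, $\sum_k\alpha_kp_k$ has an irrational nonconstant coefficient, since the degrees are distinct. Weyl's equidistribution theorem and dominated convergence give $A=0$.

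**Proof that $(H_{j-1})$ implies $(H_j)$.** Let $S=T_j$. A *test sequence* is a sequence
$$F_n=S^{-p_j(n)}\Big(f_0\prod_{i\ne0,j}T_i^{p_i(n)}f_i\Big),$$
where all $f_i$ are bounded and $f_i$ is $T_i$-Fourier for $i>j$. Let $W$ be the closed span of all the functions $\mathbb E_nF_n$. This space is $S$-invariant, and for bounded $g$,
$$\langle\mathbb E_nF_n,g\rangle=\langle f_0,A(f_1,\dots,f_{j-1},g,f_{j+1},\dots,f_\ell)\rangle.\tag{7}$$

*Step 1: if $[g]_s=0$ for all $s$, then $g\perp W$.* At almost every $x$, the product $\prod_{i>j}f_i(T_i^{p_i(n)}x)$ is an integral of phases $e(P(n))$, with $\deg P\le\deg p_\ell$, against a finite measure. By Lemma 7 with $f_j=g$, the supremum in the definition of $\rho_{\deg p_\ell}$ tends to zero almost everywhere along a subsequence. So the function $A$ in (7) vanishes.

*Step 2: in every system, if $s\ge2$, $g\perp K(S)$ and $[g]_1=\dots=[g]_{s-1}=0$, then $\mathcal D_sg\perp W$.* For $s=2$, this follows from Lemma 8, $(H_{j-1})$ and (7).

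Assume it for $s$, and let $[g]_1=\dots=[g]_s=0$. Give $X\times X$ the relatively independent measure $\mu'$ defined by $\int u\otimes v\,d\mu'=\langle\pi u,\pi v\rangle$. Each $T_i\times T_i$ preserves $\mu'$, because $T_i$ commutes with $\pi$. For $G=g\otimes g$ and bounded $F$,
$$\langle F\otimes F,\mathcal D_kG\rangle=\mathbb E_{h\in\mathbb Z^k}\|\pi(Fg_h^*)\|^2.\tag{8}$$
By (4) and (8), $[G]_k=[g]_{k+1}^2=0$ for $k<s$. Also $G\perp K(S\times S)$, since
$$\|\pi_qG\|^2=\mathbb E_t\,[g\,S^{qt}g]_1^2\le q\,[g]_2^4=0.$$

If $F_n$ is a test sequence on $X$, then $F_n\otimes F_n$ is one on $X\times X$. So by induction $\mathbb E_n\langle F_n\otimes F_n,\mathcal D_sG\rangle=0$. By (4), (8) and Cauchy–Schwarz,
$$\langle F_n,\mathcal D_{s+1}g\rangle^2\le[g]_{s+1}^{2^{s+1}}\,\langle F_n\otimes F_n,\mathcal D_sG\rangle .$$
Averaging in $n$ gives $\mathcal D_{s+1}g\perp W$.

*Step 3: $W\subset K(S)$.* Let $D=\mathbb E_nF_n$ and $g=D-\pi_\infty D$. Then $g$ is bounded and orthogonal to $K(S)$, so $[g]_1=0$. It lies in $W$, since $W$ is closed and $S$-invariant. Step 2 gives $[g]_s^{2^s}=\langle g,\mathcal D_sg\rangle=0$ successively for $s=2,3,\dots$. By Step 1, $g\perp W$, so $g=0$.

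Now let $f_1,\dots,f_\ell$ be as in $(H_j)$. By Step 3 and (7),
$$A(\dots,f_j,\dots)=A(\dots,\pi_\infty f_j,\dots)=\lim_qA(\dots,\pi_{q!}f_j,\dots).$$
The function $\pi_{q!}f_j$ is $S$-Fourier, and it is zero if $f_j\perp K(S)$. So every term on the right vanishes by $(H_{j-1})$. ∎

### 4.4. Recurrence

**Corollary 9** ([CFH, Theorem 1.3]). *For distinct positive integers $d_1,\dots,d_\ell$, a measurable set $B$ and $\varepsilon>0$, the set of $n\in\mathbb N$ with*
$$\mu\big(B\cap T_1^{-n^{d_1}}B\cap\dots\cap T_\ell^{-n^{d_\ell}}B\big)\ge\mu(B)^{\ell+1}-\varepsilon$$
*has bounded gaps.*

*Proof.* We argue as in [CFH]. Let $v_i$ be the conditional expectation of $1_B$ on the $T_i^q$-invariant sets. Choose $q$ so that each $v_i$ is within $\varepsilon/(2\ell)$ in $L^2$ of the projection of $1_B$ onto $K(T_i)$. Theorem 6, applied to the polynomials $(qn)^{d_i}$, gives
$$\mathbb E_n\,\mu\Big(B\cap\bigcap_iT_i^{-(qn)^{d_i}}B\Big)\ge\int_B\prod_iv_i\,d\mu-\frac\varepsilon2 .$$
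We have $v_i>0$ almost everywhere on $B$, and $\int_Bv_i^{-1}d\mu\le1$. Hölder's inequality therefore gives Chu's bound [C]:
$$\mu(B)^{\ell+1}\le\int_B\prod_iv_i\,d\mu\cdot\prod_i\int_Bv_i^{-1}d\mu\le\int_B\prod_iv_i\,d\mu .$$
Since $\mathbb E_n$ can be computed along any intervals whose lengths tend to infinity, the gaps are bounded. ∎
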